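\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title{Edgeworth expansions and exact rates of convergence for the moduli of continuity of Brownian local time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain an asymptotic expansion to all orders in the central limit theorem for the $L^2$ modulus of continuity of Brownian local time. It holds for the density and all its derivatives, and the first correction is explicit. We also expand, in total variation, the law of the renormalized integral of any power $q\ge2$ of the increments. The exact rate of convergence is $\sqrt h$ for even $q$ and $h$ for odd $q$. The proof combines a stochastic integral representation, the Ray--Knight theorems and Markov's inequality for polynomials.
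\end{abstract}

\section{Introduction}

Let $L_t(x)$ be the local time of a standard Brownian motion $B$, and put $G_t(h)=\int_\R(L_t(x+h)-L_t(x))^2dx$. Chen, Li, Marcus and Rosen \cite{CLMR} showed that $h^{-3/2}(G_t(h)-4th)$ has a mixed normal limit as $h\downarrow0$. Proofs by stochastic analysis are due to Hu and Nualart \cite{HN1} and Rosen \cite{R1}. The third power was treated in \cite{R2,HN2}, and all powers by Campese \cite{Ca}.

Fix an integer $q\ge2$. Write $L=L_1$, $I_x=[x,x+h]$ and
\[
\Delta^x=L(x+h)-L(x),\qquad V^x=4\int_{I_x}L(y)dy,\qquad \alpha_j=\int_\R L(x)^jdx .
\]
Define the Hermite polynomials by $e^{\theta y-\theta^2v/2}=\sum_j\theta^jH_j(y;v)/j!$, and set
\[
F_h=h^{-(q+1)/2}\int_\R H_q(\Delta^x;V^x)dx,\qquad \sigma^2=\frac{2^{2q+1}q!}{q+1}\,\alpha_q .
\]
Thus $F_h=h^{-3/2}(G_1(h)-4h)$ for $q=2$, and $F_h=h^{-2}\int(\Delta^x)^3dx$ for $q=3$. Working at time one loses nothing: the same functional $F_h(t)$ of $L_t$ has the law of $t^{(q+1)/4}F_{h/\sqrt t}$. The results quoted above read as follows.

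\begin{theorem}[\cite{CLMR,R2,Ca}]\label{known}
As $h\downarrow0$, $F_h$ converges in law to $\sigma\eta$, where $\eta$ is $N(0,1)$ and independent of $B$.
\end{theorem}

Campese, Lengert and Podolskij \cite{CLP} proved a stable limit theorem for general functions of the increments. To our knowledge no rate of convergence was known, even for $q=2$. We determine the law $\mu_h$ of $F_h$ up to any power of $h$. Denote by $p_s$ the $N(0,s)$ density and by $\mathcal S$ the Schwartz space.

\begin{theorem}\label{main}
There are functions $g_0,g_1,\ldots\in\mathcal S$, with $g_0(x)=\E\,p_{\sigma^2}(x)$, such that for all integers $N,r\ge0$ and all $0<h\le1$,
\begin{equation}\label{tv}
\int_\R(1+|x|)^r\Big|\mu_h(dx)-\sum_{k<N}h^{k/2}g_k(x)dx\Big|\le C_{N,r}h^{N/2}.
\end{equation}
If $q$ is odd, then $g_k=0$ for all odd $k$. If $q$ is even, then $\mu_h$ has a density $f_h\in\mathcal S$ and
\begin{equation}\label{loc}
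\max_{j\le r}\,\sup_x\,(1+|x|)^r\Big|f_h^{(j)}(x)-\sum_{k<N}h^{k/2}g_k^{(j)}(x)\Big|\le C_{N,r}h^{N/2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{rate}
Let $k=1$ if $q$ is even and $k=2$ if $q$ is odd. Then $g_k\ne0$. Consequently, with $\bar g_k(x)=\int_{-\infty}^xg_k$, the total variation, Kolmogorov and Wasserstein distances between $F_h$ and $\sigma\eta$ are asymptotic, respectively, to
\[
\tfrac12\|g_k\|_{L^1}h^{k/2},\qquad \|\bar g_k\|_{L^\infty}h^{k/2},\qquad \|\bar g_k\|_{L^1}h^{k/2}.
\]
For $q=2$, where $\sigma^2=64\alpha_2/3$,
\begin{equation}\label{g1}
g_1(x)=\E\Big[\big(4|B_1|+16L(0)-12\alpha_2\big)p'_{\sigma^2}(x)+\big(\tfrac{192}5\alpha_3-128\alpha_2^2\big)p'''_{\sigma^2}(x)\Big].
\end{equation}
\end{theorem}

The parity condition in (\ref{loc}) cannot be dropped. For $q=3$ we have $F_h=0$ whenever the range of $B$ on $[0,1]$ is shorter than $h$, so $\mu_h$ has an atom. We do not treat the nonpolynomial functionals of \cite{CLP}.

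Bounds and expansions for mixed normal limits are usually derived by Malliavin calculus; see \cite{NNP,NY}. We argue differently. The moments of $F_h$ are entire functions of $\sqrt h$, and Markov's inequality transfers this regularity to the characteristic function. This idea is the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} for random matrices; see \cite{MPH} for a version with nonrational moments. Here the moments grow too fast for a direct application when $q$ is large, and we use a hierarchy of polynomial cutoffs. The characteristic function must also decay uniformly in $h$. As in G\"otze and Hipp \cite{GH}, this comes from a conditional Cram\'er condition. We verify it by local rotations of $\sqrt L$, which leave the total time unchanged.

Section 2 contains the integral representation and the polynomial approximation, and Section 3 the decay estimate. Theorems \ref{main} and \ref{rate} are proved in Sections 4 and 5.

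\section{Stochastic integral representation and polynomial approximation}

The positive constants $C,c,A$ may change from line to line. They depend only on $q$ and on the other fixed integers in each statement. Unless we say otherwise, $0<h\le1$ and $\eps=\sqrt h$. We write $X=O_*(u)$ if $\|X\|_p\le Cp^Au$ for all $p\ge2$. Such bounds can be multiplied, and $X=O_*(1)$ implies $P(|X|>K)\le Ce^{-K^c}$.

We use the Burkholder--Davis--Gundy (BDG) inequality with constant $C\sqrt p$; see \cite{BY}. Both $B^*=\sup_{s\le1}|B_s|$ and $L^*=\sup_xL(x)$ have tails bounded by $Ce^{-cr^2}$; for $L^*$ see \cite{Ke}. Hence $\alpha_j=O_*(1)$ and $\|\alpha_2\|_p\le C\sqrt p$. Moreover, if $X^x=O_*(u)$ uniformly in $x$ and $X^x=0$ for $|x|>B^*+2$, then $\int X^xdx=O_*(u)$, and the sum of $X^x$ over a grid of mesh $w\le1$ is $O_*(u/w)$.

Tanaka's formula gives
\begin{equation}\label{tanaka}
\Delta^x=N^x_1+D^x,\qquad N_s^x=2\int_0^s1_{I_x}(B_u)dB_u,\qquad D^x=-2\int_0^{B_1}1_{I_x}(y)dy.
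\end{equation}
The quadratic variation $V^x_s=\langle N^x\rangle_s$ satisfies $V_1^x=V^x\le4hL^*$. Thus $\sup_{s\le1}|N_s^x|=O_*(\sqrt h)$, while $|D^x|\le2h$. By Kolmogorov's chaining argument, for intervals $J$ of length $|J|\le2$,
\begin{equation}\label{osc}
\osc_JL=O_*(|J|^{1/2}),\qquad \sup_{x\ne y}\frac{|L(x)-L(y)|}{|x-y|^{1/3}}=O_*(1).
\end{equation}
By scaling, these bounds hold for $L_t$ uniformly in $t\in[1,2]$.

\begin{proposition}\label{mart}
The martingale $\M_s=h^{-(q+1)/2}\int H_q(N_s^x;V_s^x)dx$ satisfies
\begin{equation}\label{rep}
F_h=\M_1+O_*(h^{1/8}),\qquad \langle \M\rangle_1\le C\alpha_q+O_*(h^{1/8}).
\end{equation}
Consequently, for $p\ge2$ and $K\ge1$,
\begin{align}
\|F_h\|_p&\le C\sqrt p\,\|\alpha_q\|_p^{1/2}+Cp^Ah^{1/16},\label{m1}\\
\|F_h1_{\{\alpha_q\le K\}}\|_p&\le C\sqrt{pK}+Cp^Ah^{1/16}.\label{m2}
\end{align}
In particular $F_h=O_*(1)$.
\end{proposition}

\begin{proof}
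Put $H_j^x(s)=H_j(N_s^x;V_s^x)$, so that $dH_j^x=jH_{j-1}^xdN^x$. Let $S$ be an interval and $Y^x=(V^x_\cdot)^kH_{j-1}^x$, with $j\ge1$ and $k\ge0$. The set of $x$ with $B_s\in I_x$ has length $h$. The stochastic Fubini theorem and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{br}
\Big\langle\int_Sdx\int_0^\cdot Y^xdN^x\Big\rangle_1\le h\int_\R dx\int_0^1(Y_s^x)^2dV_s^x=O_*(h^{2k+j+1}).
\end{equation}
Taking $k=0$, we see that $U_j^x=h^{-j/2}H_j^x(1)$ satisfies $\int_SU_j^xdx=O_*(h^{1/2})$. We claim that, for $j\ge1$,
\begin{equation}\label{cancel}
\int Z^xU_j^xdx=O_*(h^{1/8})\qquad\text{if }Z^x=D^x/h\text{ or }Z^x=(V^x/h)^k,\ k\ge1.
\end{equation}
Let $\bar Z$ be $Z$ frozen at the left endpoints of a grid of mesh $h^{1/4}$. Then $\int(Z-\bar Z)^2dx=O_*(h^{1/4})$. In the first case this holds because $Z$ has total variation at most $4$, and in the second by (\ref{osc}). Also $\int\bar ZU_jdx=O_*(h^{-1/4}h^{1/2})$. This proves (\ref{cancel}).

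The identity $H_q(y+d;v)=\sum_j\binom qjd^jH_{q-j}(y;v)$ yields
\[
F_h=\M_1+q\int\frac{D^x}hU_{q-1}^xdx+O_*(h^{1/2}),
\]
and the first part of (\ref{rep}) follows. By (\ref{br}),
\[
\langle \M\rangle_1\le q^2h^{-q}\int dx\int_0^1(H_{q-1}^x)^2dV^x_s .
\]
Now $H_{q-1}(y;v)^2$ is a linear combination of the $v^kH_j(y;v)$ with $2k+j=2q-2$. The term $j=0$ contributes $Ch^{-q}\int(V^x)^qdx\le C\alpha_q$. For $j>0$,
\[
(k+1)\int_0^1(V_s^x)^kH_j^xdV_s^x=(V^x)^{k+1}H_j^x(1)-j\int_0^1(V_s^x)^{k+1}H_{j-1}^xdN_s^x .
\]
After applying $h^{-q}\int dx$, the first term is $O_*(h^{1/8})$ by (\ref{cancel}), and the second is $O_*(h^{1/2})$ by (\ref{br}). This proves (\ref{rep}), and (\ref{m1}) follows by BDG.

For (\ref{m2}), stop $\M$ when its quadratic variation reaches $CK+1$. The stopped martingale has $L^p$ norm at most $C\sqrt{pK}$. On $\{\alpha_q\le K\}$ it is not stopped before time one, unless the last error term $E$ in (\ref{rep}) is at least $1$. Finally $|\M_1|1_{\{E\ge1\}}\le|\M_1E|=O_*(h^{1/8})$.
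\end{proof}

\begin{lemma}\label{entire}
Let $\Pi$ be a monomial of degree $n\ge1$ in $\alpha_2,\ldots,\alpha_q,F_h$, of degree $l$ in $F_h$. Then $\E\Pi$ extends to an entire function of $\eps$, which has the parity of $(q+1)l$ and is bounded by $e^{Cn^4}$ on the unit disc.
\end{lemma}

\begin{proof}
Each of the variables $\alpha_j$ and $h^{(q+1)/2}F_h$ is a finite sum of terms
\[
h^k\int_\R dy\int_{[0,1]^r}\prod_{j=1}^rL(y+hu_j)\,\pi(du),\qquad k\ge0,\quad 1\le r\le q,
\]
where $\pi$ is a finite signed measure independent of $h$. A product of $n$ such terms involves base points $y_1,\ldots,y_n$ and $m\le qn$ points $z_j$, each lying in one of the intervals $[y_i,y_i+h]$. By Kac's moment formula,
\[
\E\prod_{j=1}^mL(z_j)=\sum\Psi_m(\ell),\qquad \Psi_m(\ell)=\frac2{m!}\int_0^\infty v^mp_1(v+\ell)dv .
\]
The sum runs over the $m!$ orders in which a path from $0$ can visit the $z_j$, and $\ell$ is the length of that path. (At time $t$, both versions of each term have Laplace transform $\lambda^{-1}(2\lambda)^{-m/2}e^{-\sqrt{2\lambda}\,\ell}$.) The function $\Psi_m$ is entire, $|\Psi_m(z)|\le Ce^{|z|^2}$ uniformly in $m$, and $\int_0^\infty\Psi_m(\ell+kv)dv=\Psi_{m+1}(\ell)/k$.

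Fix the offsets $u_j$, the order of visits, and the order of $0,y_1,\ldots,y_n$ on the line. Take the $n$ gaps between these points as variables, and fix the set $S$ of gaps larger than $h$. Write the gaps in $S$ as $h+v_i$ with $v_i>0$, and the others as $hs_i$ with $0<s_i\le1$. Then
\[
\ell=h\,a(s)+\sum_{i\in S}k_iv_i,\qquad 0\le a(s)\le m(n+1),
\]
where $k_i\ge1$ is the number of crossings of gap $i$, and $a(s)$ does not depend on $h$. The integral over this region is
\[
h^{n-|S|}\prod_{i\in S}k_i^{-1}\int_{[0,1]^{n-|S|}}\Psi_{m+|S|}(ha(s))\,ds .
\]
Summing, we find that $\eps^{(q+1)l}\E\Pi$ is an entire function of $\eps^2$, bounded by $e^{Cn^4}$ on the unit disc. By Proposition \ref{mart}, $\E\Pi$ stays bounded as $\eps\downarrow0$, so it has no pole at $0$. The maximum principle completes the proof.
\end{proof}

Call a polynomial \emph{of size at most $n$} if its degree is at most $n$ and the moduli of its coefficients add up to at most $e^n$.

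\begin{lemma}\label{cut}
There is $A$ with the following property. For every integer $M\ge A$ and $|\xi|\le M$, there is a polynomial $\Pi$ in $\alpha_2,\ldots,\alpha_q,F_h$, of size at most $M^A$ and with coefficients independent of $h$, such that $\|e^{i\xi F_h}-\Pi\|_2\le e^{-M}$ for $h\le M^{-A}$. If $q=2$, one can take $\Pi=\sum_{n<M^5}(i\xi F_h)^n/n!$.
\end{lemma}

\begin{proof}
Let $(S_j)$ be the first assertion with the norm replaced by $\|(e^{i\xi F_h}-\Pi)1_{\{\alpha_j\le M\}}\|_2$. Since $\alpha_1=1$, we need $(S_1)$. We use downward induction on $j$.

For $(S_q)$ take the Taylor polynomial of degree $n-1$, with $n=M^4$. By (\ref{m2}), when $A$ is large the error is at most $(CM\sqrt{nM})^n/n!\le(CM^{-1/2})^n$. If $q=2$, then (\ref{m1}) gives $\|F_h\|_{2n}\le Cn^{3/4}$ for $h\le n^{-A}$. The same computation with $n=M^5$ proves the last assertion.

Assume $(S_j)$, with $j\ge2$. Put $K=M^2$, and let $\Pi$ be given by $(S_j)$ with $3K$ in place of $M$. All the variables are $O_*(1)$, so there is an integer $m\in[M^2,M^{A'}]$, with $A'$ a constant, such that $\|\Pi\|_8\le e^m$ for all $h\le1$. Define
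\[
\chi(x)=\sum_{k\le2Km}\binom{m^4}k\Big(\frac x{m^3}\Big)^k\Big(1-\frac x{m^3}\Big)^{m^4-k}.
\]
This polynomial has size at most $m^4$, so $\|\chi(\alpha_j)\|_8\le e^{Cm^4\log m}$. For $x\in[0,m^3]$ it is the probability that a binomial variable of mean $mx$ is at most $2Km$. By Chernoff's bounds, for large $M$ we have $\chi\ge1-e^{-2m}$ on $[0,K]$ and $\chi\le e^{-2m}$ on $[3K,m^3]$. Therefore
\begin{align*}
|e^{i\xi F_h}-\chi(\alpha_j)\Pi|\le{}&|e^{i\xi F_h}-\Pi|1_{\{\alpha_j\le3K\}}+1_{\{\alpha_j>K\}}\\
&+e^{-2m}(1+|\Pi|)+|\chi(\alpha_j)\Pi|1_{\{\alpha_j>m^3\}}.
\end{align*}
On $\{\alpha_{j-1}\le M\}$ we have $\alpha_j\le ML^*$. By the Gaussian tail of $L^*$, the four terms restricted to this event have $L^2$ norms at most $e^{-3M^2}$, $Ce^{-cM^2}$, $2e^{-m}$ and $\exp(Cm^4\log m-cm^5)$. Hence $\chi(\alpha_j)\Pi$ satisfies $(S_{j-1})$, with a larger $A$.
\end{proof}

We write $\hat\mu(\xi)=\int e^{i\xi x}\mu(dx)$.

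\begin{proposition}\label{poly}
For every $j\ge0$ there is $A$ such that, for all integers $M\ge A$ and $|\xi|\le M$, some polynomial $Q_M$ of degree at most $M^A$ satisfies
\[
|\hat\mu_h^{(j)}(\xi)-Q_M(\eps)|\le e^{-M},\qquad 0<\eps\le M^{-A}.
\]
If $q$ is odd, $Q_M$ can be taken even.
\end{proposition}

\begin{proof}
Take $\Pi$ from Lemma \ref{cut} with $2M$ in place of $M$. Then $\E[(iF_h)^j\Pi]$ is within $Ce^{-2M}$ of $\hat\mu_h^{(j)}(\xi)$. By Lemma \ref{entire} it is an entire function of $\eps$, even if $q$ is odd, and bounded by $\exp(M^{A'})$ on the unit disc for a constant $A'$. By Cauchy's estimates, its Taylor polynomial of degree $\lceil 2M^{A'}+4M\rceil$ approximates it within $e^{-2M}$ for $|\eps|\le1/2$.
\end{proof}

\section{Decay of the characteristic function}

We use the Ray--Knight theorems \cite[Chapter XI]{RY} in the following form. Let $\tau(b,\cdot)$ be the inverse of $t\mapsto L_t(b)$. By the occupation formula, for measurable $\Phi\ge0$,
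\begin{equation}\label{RK}
\int_0^\infty\E\,\Phi(B_t,L_t)dt=\int_\R db\int_0^\infty\E\,\Phi(b,L_{\tau(b,\ell)})d\ell .
\end{equation}
Read from $b$ in the two directions, $L_{\tau(b,\ell)}$ consists of two independent squared Bessel processes started at $\ell$. Their dimension is $2$ between $b$ and $0$, and $0$ elsewhere. This follows by splitting the path at the hitting time of $b$, applying the two Ray--Knight theorems, and using additivity.

\begin{lemma}\label{vdc}
Let $X$ be a real solution on $[0,1]$ of $\prod_{j=1}^{2q}(\partial^2+j^2\delta^2)X'=0$, where $0\le\delta\le1$. Put $\gamma=\max_{1\le k\le4q}|X^{(k)}(0)|$. If $\varrho$ is a positive $C^1$ probability density on $[0,1]$ with $|(\log\varrho)'|\le1$, then
\[
\Big|\int_0^1e^{i\xi X(s)}\varrho(s)ds\Big|\le(1+\gamma^2\xi^2)^{-c},\qquad \xi\in\R .
\]
\end{lemma}

\begin{proof}
We may assume $X(0)=0$ and $\gamma=1$. These solutions form a compact subset of $C^\infty[0,1]$. The densities $\varrho$ are bounded below and relatively compact in $C[0,1]$. By uniqueness for the differential equation and compactness, $\max_{1\le k\le4q}|X^{(k)}(s)|\ge c$ for all $s$.

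Thus $[0,1]$ splits into a bounded number of intervals, on each of which one of these derivatives has modulus at least $c/2$. Van der Corput's lemma \cite[Chapter VIII]{St}, or an integration by parts if $k=1$, bounds the integral by $C|\xi|^{-1/(4q)}$ for $|\xi|\ge1$. For small $\xi$ its modulus is at most $1-c\xi^2$, since $X$ is uniformly bounded and its variance is bounded below. For $\xi$ in a compact subset of $\R\setminus\{0\}$ the modulus is at most $1-c$, by compactness and because $X$ is continuous and not constant. The three bounds give the lemma.
\end{proof}

\begin{proposition}\label{decay}
Put $a=6q+18$. There are $A$ and $K_0$ with the following property. Let $K\ge K_0$, and assume that $q$ is even or that $h\le K^{-a}$. Then there is a measure $0\le\nu\le\mu_h$ such that
\[
\nu(\R)\ge1-Ce^{-K^c},\qquad |\hat\nu(\xi)|\le(1+K^{-A}\xi^2)^{-K}\quad\text{for all }\xi .
\]
\end{proposition}

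\begin{proof}
It suffices to construct such a measure below the law of $F_h(t)$ for almost every $t\in[1,2]$, with uniform constants. Indeed, $F_h(t)$ is continuous in $t$, so we can take a weak limit along a sequence $t_n\downarrow1$. In this proof $L=L_t$ and $R=\sqrt L$.

\smallskip\textit{Step 1: conditioning.} If $h\le K^{-a}$, put $w=h$. Otherwise put $w=h/(2m)$, with the integer $m\ge1$ chosen so that $K^{-a}/3\le w\le K^{-a}$. Call the intervals $[2nw,2(n+1)w]$, $n\in\mathbb Z$, \emph{blocks}. A block is \emph{active} if it contains neither $0$ nor $B_t$, and $R>0$ on it.

Fix a smooth $\psi\ge0$ with compact support in $(0,1)$ and $\int\psi^2=1$. On an active block $J=[z,z+2w]$ define
\[
e_1(x)=w^{-1/2}\psi\Big(\frac{x-z}w\Big),\qquad e_2(x)=e_1(x-w),\qquad r_k=\int Re_k,
\]
and write $r_1+ir_2=\rho e^{i\theta}$. Divide the circle into equal arcs of length $\delta\in[\frac12K^{-6}\sqrt w,K^{-6}\sqrt w]$. Let $\mathcal G$ be generated by $B_t$, the set of active blocks, the values of $R$ outside their interiors, and, for each active block, the function $R-r_1e_1-r_2e_2$, the radius $\rho$ and the arc containing $\theta$. Given $\mathcal G$, the profile $R$ is determined by the angles. A dot will denote $\partial_\theta$, so that $\dot R=r_1e_2-r_2e_1$.

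Work first under the measure (\ref{RK}). By Girsanov's theorem, a Bessel bridge of dimension $d$, conditioned to be positive on $J$, is a Brownian bridge reweighted by $1_{\{R>0\}}\exp(-v\int_JR^{-2})$, where $v=(d-1)(d-3)/8$. For the Brownian bridge, the Cameron--Martin formula shows that $(r_1,r_2)$ has a conditional density given $R-r_1e_1-r_2e_2$. Its logarithmic derivative in the direction $g\in\operatorname{span}(e_1,e_2)$ is $\int g''R$. By the Markov property, the angles are therefore independent given $\mathcal G$. Each has a density $\varrho$ on its arc, which satisfies
\begin{equation}\label{logd}
\partial_\theta\log\varrho=\int_J\big(\dot R''R+2v\dot RR^{-3}\big)dx
\end{equation}
as long as $R>0$ on $J$.

Since $e_1,e_2$ are orthonormal, $\int_JL$ does not depend on $\theta$. Hence $t=\int R^2$ is $\mathcal G$-measurable. The same description of the conditional law thus holds at the fixed time $t$, for almost every $t$.

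\smallskip\textit{Step 2: good blocks.} Call $L$ \emph{regular} if it is supported in $[-K,K]$ and
\[
L\le K,\qquad |L(x)-L(y)|\le K|x-y|^{1/3},\qquad \sum_{\text{blocks }J}(\osc_JL)^2\le K .
\]
By (\ref{osc}), this fails with probability at most $Ce^{-K^c}$. Let $\Omega_K=\{P(L\text{ is regular}\mid\mathcal G)>0\}$, and put $\nu=P(F_h(t)\in\cdot\,,\Omega_K)$. This measure has the required mass. It remains to bound $\E[e^{i\xi F_h(t)}\mid\mathcal G]$ on $\Omega_K$.

Fix such a value of the conditioning data, and a regular profile compatible with it. As $\int L\ge1$, this profile has maximum at least $1/(2K)$. Hence $L\ge1/(4K)$ on an interval of length $K^{-6}/32$. At most $K^{-7}/w$ blocks have $\osc_JL>K^4\sqrt w$, and at most four contain $0$ or $B_t$. For large $K$ there are thus at least $K^{-7}/w$ active blocks with $L\ge1/(4K)$ and $\osc_JL\le K^4\sqrt w$. Call them \emph{good}.

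On every active block $\rho^2\le2Kw$. Hence, for all angles,
\begin{equation}\label{der}
|\dot R|\le C\sqrt K,\qquad |\partial_\theta^kL|\le C_kK\quad(k\ge0).
\end{equation}
It follows that on a good block, for every $\theta$ in its arc,
\begin{equation}\label{good}
R\ge\tfrac14K^{-1/2},\qquad \osc_JR\le2K^{9/2}\sqrt w .
\end{equation}
Since $\int\dot R''=0$ and $\int|\dot R''|\le C\sqrt K/w$, formula (\ref{logd}) gives $|\partial_\theta\log\varrho|\le CK^5w^{-1/2}\le1/\delta$ on that arc.

The pair $(\Delta^x,V^x)$ depends on the angle of $J$ only if $x\in J\cup(J-h)$, again because $\int_JL$ is invariant. Each of these sets overlaps at most two others in positive measure. We select a third of the good blocks so that there are no such overlaps, and we condition also on the angles of all other active blocks. Then $F_h(t)$ is a constant plus a sum of independent terms, one for each selected block. Each term is a trigonometric polynomial in $\theta$ of degree at most $2q$. Parametrizing the arc by $[0,1]$, we can apply Lemma \ref{vdc} to it, with
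\[
\gamma=\max_{1\le k\le4q}\delta^k|\partial_\theta^kF_h(t)|
\]
evaluated at an endpoint of the arc.

\smallskip\textit{Step 3: $\gamma^2\ge K^{-A}w$.} Suppose first that $w=h$. By regularity and (\ref{der}), $\Delta^x=O(Kh^{1/3})$, while $V^x$ and its $\theta$-derivatives are $O(Kh)$. Leibniz's rule gives
\[
\partial_\theta^qH_q(\Delta^x;V^x)=q!(\dot\Delta^x)^q+O(K^qh^{1/3}).
\]
Put $\bar\psi=\int\psi$ and $\Psi=\psi(\cdot-1)-\psi$. By (\ref{good}),
\[
\dot L(x)=2\bar\psi L(z)\Psi\Big(\frac{x-z}h\Big)+O(K^6\sqrt h).
\]
Moreover $\int(\Psi(u+1)-\Psi(u))^qdu=(2^q+2(-1)^q)\int\psi^q>0$. Integrating over $J\cup(J-h)$, we obtain
\[
\partial_\theta^qF_h(t)=h^{-(q-1)/2}\big(cL(z)^q+O(K^{q+5}h^{1/3})\big).
\]
Here $L(z)\ge1/(4K)$ and $K^{q+5}h^{1/3}\le K^{-q-1}$. Thus $\gamma\ge cK^{-7q}\sqrt h$.

In the other case $q$ is even, and $J$ and $J-h$ do not overlap. The coefficient of $e^{2i\theta}$ in $L$ is $\rho^2(e_1^2-e_2^2)/4$. Only $(\Delta^x)^q$ contributes to the coefficient of $e^{2qi\theta}$ in $F_h(t)$, which therefore equals
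\[
2h^{-(q+1)/2}(\rho^2/4)^q\int(e_1^{2q}+e_2^{2q})\ge cK^{-q}w .
\]
We used $\rho^2\ge cw/K$, which follows from (\ref{good}). By inverting a Vandermonde matrix, this coefficient is at most $C\max_{1\le k\le4q}|\partial_\theta^kF_h(t)|$, at any $\theta$. So $\gamma\ge c\delta^{4q}K^{-q}w$, and the claim follows from $w\ge K^{-a}/3$.

\smallskip\textit{Step 4: conclusion.} There are at least $K^{-7}/(3w)$ selected blocks, and $w\le K^{-a}$. The function $w\mapsto w^{-1}\log(1+uw)$ decreases for $u\ge0$. Hence the modulus of the conditional characteristic function is at most
\[
(1+K^{-A}w\xi^2)^{-cK^{-7}/w}\le(1+K^{-A-a}\xi^2)^{-cK^{a-7}}.
\]
For large $K$ we have $cK^{a-7}\ge K$, and the proof is complete.
\end{proof}

\begin{corollary}\label{cor}
There are measures $0\le\nu_h\le\mu_h$ with $(\mu_h-\nu_h)(\R)\le Ce^{-h^{-c}}$ such that, for all $j,r\ge0$ and some $h_0=h_0(j,r)>0$,
\[
|\hat\nu_h^{(j)}(\xi)|\le C_{j,r}(1+|\xi|)^{-r},\qquad \xi\in\R,\quad h\le h_0 .
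\]
If $q$ is even, one can take $\nu_h=\mu_h$ and $h_0=1$.
\end{corollary}

\begin{proof}
Proposition \ref{decay} with $K=|\xi|^{1/A}$ gives $|\hat\mu_h(\xi)|\le Ce^{-|\xi|^c}$, provided that $q$ is even or $|\xi|\le h^{-A/a}$. For odd $q$, let $\nu_h$ be the measure given by $K=h^{-1/a}$, or zero if $K<K_0$. For $|\xi|\le K^A$ we have $|\hat\nu_h(\xi)|\le|\hat\mu_h(\xi)|+Ce^{-K^c}$, and for $|\xi|>K^A$ we have $|\hat\nu_h(\xi)|\le(1+|\xi|)^{-K}$. This proves the case $j=0$.

All derivatives of $\hat\nu_h$ are bounded uniformly in $h$, since $F_h=O_*(1)$. The general case follows from the Landau--Kolmogorov inequality $\|f^{(j)}\|_\infty^2\le C\|f\|_\infty\|f^{(2j)}\|_\infty$ on the half-lines $[|\xi|,\infty)$ and $(-\infty,-|\xi|]$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\textit{Step 1.} We first turn polynomial approximation into an asymptotic expansion.

\begin{lemma}\label{markov}
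Let $A\ge1$, and let $\phi:(0,\eps_0]\to\mathbb C$ satisfy $|\phi|\le\omega$. Let $M_0$ be a positive integer with $M_0^{-A}\le\eps_0$. Suppose that for every integer $M\ge M_0$ there is a polynomial $Q_M$ of degree at most $M^A$ with $|\phi-Q_M|\le e^{-M}$ on $(0,M^{-A}]$. Then the limits $a_k=\lim_MQ_M^{(k)}(0)/k!$ exist, and for all $N\ge1$ and $\eps\le\eps_0$,
\[
|a_N|+\eps^{-N}\Big|\phi(\eps)-\sum_{k<N}a_k\eps^k\Big|\le C_{A,N}M_0^{3AN}(\omega+e^{-M_0}).
\]
\end{lemma}

\begin{proof}
Put $T_{M_0}=Q_{M_0}$ and $\omega_{M_0}=\omega+e^{-M_0}$. For $M>M_0$ put $T_M=Q_M-Q_{M-1}$ and $\omega_M=4e^{-M}$. Then $|T_M|\le\omega_M$ on $[0,M^{-A}]$. Markov's inequality states that $\|T'\|_\infty\le2d^2l^{-1}\|T\|_\infty$ for polynomials of degree at most $d$ on an interval of length $l$. Therefore
\[
|T_M^{(k)}|\le(2M^{3A})^k\omega_M\quad\text{on }[0,M^{-A}].
\]
So $a_k=\sum_MT_M^{(k)}(0)/k!$ converges, and $a_N$ obeys the stated bound.

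Given $\eps$, let $M_1$ be the first $M\ge M_0$ with $\eps M^A>1$. Then
\[
\Big|\phi(\eps)-\sum_{M<M_1}T_M(\eps)\Big|\le\omega_{M_1}\le(\eps M_1^A)^N\omega_{M_1}.
\]
For $M<M_1$, the number $T_M(\eps)$ differs from its Taylor polynomial of degree $N-1$ by at most $(2M^{3A}\eps)^N\omega_M$. For $M\ge M_1$, that Taylor polynomial is itself at most $3(2M^{3A}\eps)^N\omega_M$ in modulus. Summing over $M$ proves the lemma.
\end{proof}

\textit{Step 2.} Fix $j$, and let $\nu_h$ be as in Corollary \ref{cor}. By the Cauchy--Schwarz inequality and $F_h=O_*(1)$,
\begin{equation}\label{rest}
\int(1+|x|)^r(\mu_h-\nu_h)(dx)\le C_re^{-h^{-c}}.
\end{equation}
Hence Proposition \ref{poly} also holds for $\hat\nu_h^{(j)}$, with a larger $A=A(j)$. Given $N$ and $r$, apply Corollary \ref{cor} with an exponent larger than $r+3AN$. Then apply Lemma \ref{markov} to $\phi(\eps)=\hat\nu_{\eps^2}^{(j)}(\xi)$, with $M_0$ equal to $\lceil|\xi|\rceil$ plus a large constant. We obtain functions $a_{k,j}$, decaying faster than any power, such that
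\begin{equation}\label{four}
\Big|\hat\nu_h^{(j)}(\xi)-\sum_{k<N}\eps^ka_{k,j}(\xi)\Big|\le C\eps^N(1+|\xi|)^{-r}
\end{equation}
for all $\xi$ and all $h\le h_0(j,N,r)$. For even $q$ this holds for all $h\le1$.

The coefficients of an asymptotic expansion are unique, so $a_{k,j}$ does not depend on $N$ or $r$. Since (\ref{four}) is uniform in $\xi$, induction on $k$ shows that $a_{k,j}$ is the $j$th derivative of $a_{k,0}$. Thus $a_{k,0}=\hat g_k$ for some $g_k\in\mathcal S$.

By Fourier inversion, the density of $\nu_h$ satisfies (\ref{loc}) for small $h$, and for all $h\le1$ if $q$ is even. Together with (\ref{rest}) this gives (\ref{tv}) for small $h$. For the remaining $h$, (\ref{tv}) follows from $F_h=O_*(1)$. For odd $q$ the polynomials $Q_M$ are even, so $g_k=0$ for odd $k$. Finally, Theorem \ref{known} identifies $g_0$. \ \rule{0.5em}{0.5em}

\section{Proof of Theorem \ref{rate}}

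The asymptotics of the three distances follow from (\ref{tv}) once we know that $g_k\ne0$. Write $\E F_h^n=\sum_km_{n,k}\eps^k$, as in Lemma \ref{entire}. By (\ref{tv}), $m_{n,k}=\int x^ng_k(x)dx$. So it suffices to compute suitable moments.

\medskip\textit{Step 1: a diagram expansion.} Put $\Gamma^{x,y}=4\int_{I_x\cap I_y}L$. Define $\wick{\Delta^{x_1}\cdots\Delta^{x_r}}$ as the coefficient of $\theta_1\cdots\theta_r$ in
\[
\exp\Big(\sum_i\theta_i\Delta^{x_i}-\frac12\sum_{i,j}\theta_i\theta_j\Gamma^{x_i,x_j}\Big).
\]

\begin{lemma}\label{wicklem}
For fixed $r$ and $m$,
\[
\Big|\E\Big[\wick{\Delta^{x_1}\cdots\Delta^{x_r}}\prod_{j=1}^m\Gamma^{y_j,z_j}\Big]\Big|\le Ch^{r+m}e^{-\max_{i,j}(|x_i|,|y_j|)}.
\]
\end{lemma}

\begin{proof}
Insert (\ref{tanaka}) and expand the exponential martingale. The Wick product becomes a sum, over $S\subset\{1,\ldots,r\}$, of $f(B_1)=\prod_{i\notin S}D^{x_i}$ times iterated It\^o integrals of the $N^{x_i}$, $i\in S$. Each $\Gamma^{y,z}$ equals $4\int_0^11_{I_y\cap I_z}(B_s)ds$. After integrating by parts, we must estimate finitely many terms $\E[f(B_1)\mathcal J]$. Here $\mathcal J$ is an iterated integral of $n=|S|+m$ differentials $1_{U_l}(B_s)dB_s$ or $1_{U_l}(B_s)ds$, and each $U_l$ is one of the intervals $I_{x_i}$, $i\in S$, or $I_{y_j}\cap I_{z_j}$.

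Using repeatedly $d\,\E[f(B_t)\mid\mathcal F_s]=(p'_{t-s}*f)(B_s)dB_s$, we bound such a term by
\[
\int_{s_1+\cdots+s_{n+1}=1}\int_{U_1\times\cdots\times U_n\times\R}|f(u_{n+1})|\prod_{l=1}^{n+1}(p_{s_l}+|p'_{s_l}|)(u_l-u_{l-1})\,du\,ds,
\]
where $u_0=0$ and $s_l>0$. One of the $s_l$ is at least $1/(n+1)$, and its kernel is at most $Ce^{-2|u_l-u_{l-1}|}$. We integrate the other times over $[0,1]$, using $\int_0^1(p_s+|p_s'|)(u)ds\le Ce^{-2|u|}$. Finally $|f|\le(2h)^{r-|S|}$, and $f(u)=0$ unless $|u|\ge|x_i|-1$ for all $i\notin S$. The lemma follows.
\end{proof}

Give $q$ legs to each of $n$ vertices. A \emph{diagram} is a partial matching of the legs in which no vertex is joined to itself. Multiplying generating functions gives the identity
\[
\prod_{i=1}^nH_q(\Delta^{x_i};V^{x_i})=\sum_{\text{diagrams}}\ \prod_{\text{edges }\{i,j\}}\Gamma^{x_i,x_j}\ \wick{\prod_{\text{free legs}}\Delta^{x_i}}\,.
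\]
A connected component with $v$ vertices and $r$ free legs has $(qv-r)/2$ edges. Integration over its vertices contributes $h^{v-1}$, since $\Gamma^{x,y}=0$ for $|x-y|\ge h$. By Lemma \ref{wicklem}, the contribution of a diagram to $\E F_h^n$ is therefore
\begin{equation}\label{order}
O\big(\eps^{\sum(v+r-2)}\big),
\end{equation}
where the sum runs over the components. The only components of order $0$ have $(v,r)=(2,0)$. Those of order $1$ are $(3,0)$, if $q$ is even, and $(1,2)$, if $q=2$.

\medskip\textit{Step 2: even $q\ge4$.} By (\ref{order}), up to $O(\eps^2)$, $\E F_h^3$ is a positive constant times
\[
h^{-3(q+1)/2}\,\E\iiint(\Gamma^{x,y}\Gamma^{y,z}\Gamma^{z,x})^{q/2}dxdydz\sim c\,\eps\,\E\alpha_{3q/2}.
\]
The equivalence follows from the continuity of $L$ and dominated convergence. Hence $m_{3,1}>0$.

\medskip\textit{Step 3: odd $q$.} We show that $m_{2,2}<0$. Put $m=q-1$ and
\[
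S_h=h^{-q-1}\iint\E\big[(\Gamma^{x,y})^m\,\wick{\Delta^x\Delta^y}\big]dxdy .
\]
By Jensen's inequality, the diagrams without free legs contribute at most $\E\sigma^2=m_{2,0}$ to $\E F_h^2$. Thus, by (\ref{order}),
\[
\E F_h^2\le m_{2,0}+q\,q!\,S_h+O(h^2).
\]
We have $|S_h|\le Ch$ for all $h>0$: use Lemma \ref{wicklem} for $h\le1$, and $\Gamma^{x,y}\le4$, $|\Delta^x|\le L^*$ for $h>1$. At time $t$ the same quantity is $S_h(t)=t^{(q+1)/2}S_{h/\sqrt t}$. If $m_{2,2}\ge0$, then $\liminf S_h/h\ge0$. By Fatou's lemma, it therefore suffices to prove that
\begin{equation}\label{neg}
\lim_{h\downarrow0}\frac1h\int_0^\infty e^{-t/2}S_h(t)dt<0 .
\end{equation}

Fix $y-x=uh$ with $|u|<1$, and put $\omega=1-|u|$. Translate space so that $I_x\cap I_y=[-\omega h/2,\omega h/2]$. Integration over $x$ then becomes integration over the starting point $B_0$. For small $\theta_1,\theta_2$ put $s=\theta_1+\theta_2$, and define $\Theta$ by
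\[
\Theta'=2h^{-1}(\theta_11_{I_x}+\theta_21_{I_y}),\qquad \Theta(\pm\infty)=\pm s .
\]
On $I_x\cap I_y$ we have $\Theta(z)=2sz/h+u(\theta_1-\theta_2)$. By (\ref{tanaka}), $h^{-2}\wick{\Delta^x\Delta^y}$ is the coefficient of $\theta_1\theta_2$ in
\[
\mathcal E_t=\exp\Big(\Theta(B_0)-\Theta(B_t)+\int_0^t\Theta'(B_v)dB_v-\frac12\int_0^t\Theta'(B_v)^2dv\Big).
\]
By Girsanov's theorem, the resolvent at $1/2$ of Brownian motion weighted by $\mathcal E$ has kernel
\[
\mathsf G(z,z')=2\mathcal W^{-1}e^{\Theta(z)+\Theta(z')}f_-(z\wedge z')f_+(z\vee z').
\]
Here $(e^{2\Theta}f_\pm')'=e^{2\Theta}f_\pm$, with $f_\pm(z)=e^{\mp z}$ near $\pm\infty$, and $\mathcal W=e^{2\Theta}(f_-'f_+-f_-f_+')$ is constant. On $I_x\cup I_y$ we have $f_\pm=1+O(h)$ and $e^{2\Theta}f_\pm'=\mp e^{\pm2s}+O(h)$. So, for $z,z'$ in this set,
\[
\mathsf G(z,z')=\frac{e^{\Theta(z)+\Theta(z')}}{\cosh2s}+O(h),\qquad \int_\R\mathsf G(z,v)dv=\frac{2e^{\Theta(z)}\cosh s}{\cosh2s}+O(h).
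\]
By the Markov property and the symmetry of $\mathsf G$, the integral of $e^{-t/2}\E[\mathcal E_t(\Gamma^{x,y})^m]$ over $t$ and $B_0$ equals
\[
4\,m!\,(4\omega h)^m\Big[e^{2mu(\theta_1-\theta_2)}\Big(\frac{\sinh2\omega s}{2\omega s}\Big)^m\frac{\cosh^2s}{\cosh^{m+1}2s}+O(h)\Big].
\]
These expressions are analytic in $(\theta_1,\theta_2)$, and the errors are uniform in $u$ and in a complex neighbourhood of $0$. We may therefore extract the coefficient of $\theta_1\theta_2$. The limit in (\ref{neg}) is
\[
4\,m!\int_{-1}^1(4\omega)^m\Big(\frac43m\omega^2-4m^2u^2-4m-2\Big)du,
\]
and the integrand is negative.

\medskip\textit{Step 4: a mixed moment for $q=2$.}

\begin{lemma}\label{Lam}
For $q=2$ and $k\ge0$, the limit $\Lambda_k=\lim_{h\downarrow0}\eps^{-1}\E[F_h\alpha_2^k]$ equals
\[
\E\big[(12\alpha_2-16L(0)-4|B_1|)\alpha_2^k+k(12\alpha_2^2-8\alpha_3)\alpha_2^{k-1}\big].
\]
\end{lemma}

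\begin{proof}
The limit exists because $\E[F_h\alpha_2^k]$ is odd and entire in $\eps$. Fix $\lambda>0$ and put $\kappa=\sqrt{2\lambda}$. Let $\beta,\theta$ be formal variables, taken modulo $\beta^{k+1}$ and $\theta^3$. For a functional $Y$ of the path up to time $t$, write $[Y]=\int_0^\infty e^{-\lambda t}\E[Ye^{\beta\int L_t^2}]dt$. Put
\[
U(\ell)=\lambda\ell-\beta\ell^2,\qquad \A_d=2\ell\partial_\ell^2+d\partial_\ell-U,\qquad \D_d=4\ell\partial_\ell+d .
\]
These operators act on the space $\mathcal V$ of polynomial multiples of $e^{-\kappa\ell/2}$. At $\beta=0$, $\A_d$ is triangular in the basis $\ell^je^{-\kappa\ell/2}$, with diagonal entries $-(2j+d/2)\kappa$. Since $\beta$ and $\theta$ are nilpotent, each element of $\mathcal V$ lies in a finite-dimensional subspace invariant under $\A_d+\theta\D_d$. Also $e^{x\A_2}$ decays exponentially on such subspaces, as does $e^{x\A_0}$ on functions vanishing at $0$.

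For a squared Bessel process $X$ of dimension $d$, the Feynman--Kac formula gives
\[
\E_\ell\Big[e^{\theta(X_x-\ell)-2\theta^2\int_0^xX-\int_0^xU(X)}f(X_x)\Big]=e^{x(\A_d+\theta\D_d)}f(\ell).
\]
For $d=0$ let $\varphi(\ell)=\E_\ell\, e^{-\int_0^\infty U(X)}=\lim_{x\to\infty} e^{x\A_0}e^{-\kappa\ell/2}$. Then $\varphi\in\mathcal V$ and $\A_0\varphi=0$. Put $\chi=(-\A_2)^{-1}\varphi$. The operator $\A_2$ is symmetric for $(f,g)=\int_0^\infty fg\,d\ell$. By (\ref{RK}), $[1]=2\int_0^\infty(\varphi,e^{b\A_2}\varphi)db$, and in the same way
\begin{gather*}
[L_t(0)]=2(\chi,\ell\varphi),\qquad [\,|B_t|\,]=2(\chi,\chi),\\
\Big[\int L_tU(L_t)dx\Big]=2(\chi,\ell U\chi)+4\big(\chi,(-\A_0)^{-1}(\ell U\varphi)\big).
\end{gather*}
The two terms in the last line come from the points $x$ that lie, and do not lie, between $0$ and $B_t$.

A factor $(\Delta^x)^2-V^x$, with $I_x$ avoiding $0$ and $B_t$, replaces $e^{h\A_d}$ by
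\[
\partial_\theta^2e^{h(\A_d+\theta\D_d)}\big|_{\theta=0}=h^2\D_d^2+O(h^3).
\]
If $I_x$ contains $0$ or $B_t$, we differentiate instead a product of at most three such exponentials, of total length $h$. The result is again $O(h^2)$, and these $x$ form a set of measure at most $2h$. Consequently
\[
\lim_{h\downarrow0}h^{-2}[G_t(h)-4th]=2(\chi,\D_2^2\chi)+4\big(\chi,(-\A_0)^{-1}\D_0^2\varphi\big).
\]
Direct computation gives
\[
\D_0^2\varphi=8\ell U\varphi+4\A_0(\ell\varphi),\qquad \D_2^2\chi=8\ell U\chi-8\ell\varphi+16\ell\chi'+4\chi,
\]
and $(\chi,\ell\chi')=-\frac12(\chi,\chi)$. So the limit equals
\[
\Big[8\lambda\int L_t^2-8\beta\int L_t^3-16L_t(0)-4|B_t|\Big].
\]
We compare the coefficients of $\beta^k/k!$, using Brownian scaling. The quantity $h^{-2}\E[(G_1(h)-4h)\alpha_2^k]$ is bounded over all $h>0$, so by dominated convergence the left side gives $\Lambda_k\int_0^\infty e^{-\lambda t}t^{(3k+1)/2}dt$. On the right side the last three terms carry the same integral. For the first we use
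\[
8\lambda\int_0^\infty e^{-\lambda t}t^{3(k+1)/2}dt=12(k+1)\int_0^\infty e^{-\lambda t}t^{(3k+1)/2}dt .
\]
This proves the lemma.
\end{proof}

\textit{Step 5: the first correction for $q=2$.} In the diagram expansion, a component $(2,0)$ contributes the factor $\sigma_h^2=2h^{-3}\iint(\Gamma^{x,y})^2dxdy$. This is $64/3$ times an average of $\int L(x)L(x+u)dx=\alpha_2-\frac12G_1(|u|)$ over $|u|\le h$. Hence $\sigma_h^2=\sigma^2+O_*(h)$. A component $(1,2)$, when it carries the only free legs, contributes $F_h$. A component $(3,0)$ contributes
\[
8h^{-9/2}\iiint\Gamma^{x,y}\Gamma^{y,z}\Gamma^{z,x}dxdydz=\eps\Big(8\cdot4^3\cdot\frac{11}{20}\,\alpha_3+o(1)\Big),
\]
with $o(1)$ tending to zero in every $L^p$. The number $11/20$ is the value at $0$ of the triple convolution of $(1-|u|)^+$. By (\ref{order}), $m_{2k,1}=0$ and
\[
m_{2k+1,1}=(2k+1)!!\Big(\frac{64}3\Big)^k\Lambda_k+\binom{2k+1}3(2k-3)!!\,\frac{1408}5\,\E[\alpha_3\sigma^{2k-2}],
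\]
where the second term is absent for $k=0$.

For $q=2$ we may use Taylor polynomials in Lemma \ref{cut}. The formula $a_1=\lim Q_M'(0)$ of Lemma \ref{markov} then gives $\hat g_1(\xi)=\lim_M\sum_{n<M^5}(i\xi)^nm_{n,1}/n!$. Since $\alpha_2$ has all exponential moments, Lemma \ref{Lam} allows us to sum the series:
\[
\hat g_1(\xi)=\E\Big[\Big(i\xi\big(12\alpha_2-16L(0)-4|B_1|\big)+(i\xi)^3\Big(\frac{32}3(12\alpha_2^2-8\alpha_3)+\frac{704}{15}\alpha_3\Big)\Big)e^{-\sigma^2\xi^2/2}\Big].
\]
Fourier inversion gives (\ref{g1}); the expectations converge because $\alpha_2\ge1/(2B^*)$. Finally $\E\alpha_2=\frac43\sqrt{2/\pi}$ and $\E L(0)=\E|B_1|=\sqrt{2/\pi}$. Hence $\int xg_1(x)dx=\Lambda_0=-4\sqrt{2/\pi}$, so $g_1\ne0$. \ \rule{0.5em}{0.5em}

\end{document}
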